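\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,braket,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Gs}{\mathcal{G}^\star}
\newcommand{\Pm}{\mathcal{P}_\mu}
\newcommand{\Ccss}{C_{\mathrm{CSS}}}
\newcommand{\Ccl}{C_{\mathrm{cl}}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\Hl}{\underline{H}}
\newcommand{\Hu}{\overline{H}}
\newcommand{\dle}{\mathrel{\dot{\leq}}}
\DeclareMathOperator{\Tr}{Tr}
\allowdisplaybreaks

\title{Distributed Quantum Storage: Superadditivity,\\ Suboptimality of CSS Codes, and the Capacity of Wheels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The capacity of a storage graph is the largest relative size of a quantum message that can be spread over nodes of given sizes and recovered perfectly from each of a given list of decoding sets. Sun and Jafar found this capacity for several families, always by matching a CSS code with a converse from strong subadditivity and weak monotonicity. They asked whether CSS codes are always optimal, whether the capacity is additive, and what it is for general wheel graphs. We answer these three questions. The capacity is not additive: for an explicit graph, it strictly increases when a two-node system of zero capacity is attached. It follows that the capacity can exceed what all CSS and stabilizer codes achieve, that it can differ from the classical secure storage capacity even when nonlinear classical codes are allowed, and that the two entropy inequalities do not determine it. For wheel graphs, in contrast, we show that the Sun--Jafar upper bound is the capacity for every number of nodes and all node sizes.
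\end{abstract}

\section{Introduction}
A large quantum memory is likely to be assembled from parts that differ in size and fail in correlated ways. Sun and Jafar \cite{SJ} model such a memory by a storage graph, whose vertices are nodes of prescribed relative sizes and whose hyperedges are the sets of nodes from which the message must be perfectly recoverable. They bound its capacity from below by turning linear classical secure storage codes into CSS codes, and from above by the basic inequalities for von Neumann entropy. Their bounds meet for MDS graphs, the Fano graph, uniform intersection graphs, and wheel graphs that have at most five nodes or equal rim sizes. We ask how far this agreement extends. It extends to all wheels. For general graphs, neither method is tight.

Both failures come from one phenomenon. Consider two nodes $P_1,P_2$, either of which may be lost. By no-cloning they can store nothing. Attach them to another storage system, so that a decoder now receives a decoding set of that system and one of $P_1,P_2$. A classical secure storage code gains nothing from this: the share in $P_1$ may fall to the decoder or to the eavesdropper, so it can be fixed in advance. Whether a quantum code can gain is the last question posed in \cite{SJ}. We construct a graph for which it does.

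The closest precedent is the superactivation of quantum channel capacity by symmetric side channels, due to Smith and Yard \cite{SY} and building on \cite{SSW}. That result uses a noisy channel of zero quantum capacity and positive private capacity. Storage graphs offer no such example, because their capacity vanishes only when two decoding sets are disjoint \cite{SJ}, and then no secret can be stored either. Our example rests instead on Kaced's discovery that the dual of an entropic polymatroid can violate a non-Shannon inequality \cite{Kaced}, which has been applied to classical secret sharing in \cite{Csirmaz,Dual}. The side nodes allow a code to use a distribution and its dual together. Without them, a code of the same rate would have to realize the dual as the entropy function of a quantum state.

Two difficulties have to be overcome. First, recovery must be perfect, so the usual random coding arguments do not suffice. We use a matching-based hash, in the spirit of Muchnik \cite{Muchnik}, and a multidimensional form of the chaining used for universal polar codes \cite{HU}. Second, classical entropy inequalities cannot be assumed for quantum states, since even balanced ones can fail \cite{Sun,Fanizza}. The inequality of Linden and Winter \cite{LW} has the right form, but it needs certain conditional mutual informations to be exactly zero, which a code approaching capacity need not satisfy. We show that perfect recovery forces exponential concentration of spectra. For such states we prove a quantum version of the copy argument of Zhang and Yeung \cite{ZY} and Makarychev et al.\ \cite{MMRV}.

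\bigskip
{\it Notation:} $[N]=\{1,\dots,N\}$ and $[i:j]=\{i,\dots,j\}$. Logarithms are binary. For a set $T$ of nodes, $T^c$ is its complement, $Q_T$ its joint system, and $\Lambda(T)$ its total size. Marginals are indicated by subscripts. We write $\|M\|$ for the operator norm, $\|M\|_1$ for the trace norm, and $\overline M$ for the entrywise conjugate of a matrix.

\section{Problem Statement}
We use the model of \cite{SJ}. A storage graph $\G=((\lambda_1,\dots,\lambda_N),\mathcal E)$ consists of positive node sizes and a family $\mathcal E$ of decoding sets $e\subseteq[N]$. A rate $\lambda_0$ is feasible if, for some $\kappa>0$, a message $Q_0$ with $\log|Q_0|\ge\kappa\lambda_0$ can be encoded into nodes with $\log|Q_i|\le\kappa\lambda_i$ so that $Q_0$, with its entanglement with a reference $R$, is exactly recoverable from $Q_e$ for every $e\in\mathcal E$. The capacity $C(\G)$ is the supremum of feasible rates. By tensor products of codes (space sharing), it is homogeneous and concave in the node sizes. We do not normalize the smallest size to one.

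In the classical secure storage problem, a uniform secret is encoded into classical shares $Y_1,\dots,Y_N$ under the same size constraints. For every $e\in\mathcal E$, it must be a function of $Y_e$ and independent of $Y_{e^c}$. Let $\Ccl(\G)$ be the supremum of the rates of all such codes, and $\Ccss(\G)$ the supremum over codes that are linear over some finite field. The CSS bound \cite[Theorem 2]{SJ} states that
\begin{equation}
\Ccss(\G)\le C(\G).\label{eq:css}
\end{equation}

For graphs on disjoint node sets, the combined graph $\G_1\times\G_2$ has all their nodes and the decoding sets $e_1\cup e_2$, with $e_1\in\mathcal E_1$ and $e_2\in\mathcal E_2$. The two-node graph of the introduction is
\[
\Pm=\big((\mu,\mu),\{\{P_1\},\{P_2\}\}\big),\qquad C(\Pm)=0 .
\]

\section{Results}
\subsection{Arbitrary Storage Graphs and Superadditivity}
Our first result is an achievability bound that holds for arbitrary distributions, with perfect recovery.

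\begin{theorem}\label{thm:side}
Let $\G$ be a storage graph, and let $U,Y_1,\dots,Y_N$ be finite random variables with $H(Y_i)\le\lambda_i$. Define
\begin{equation}
\alpha(T)=I(U;Y_T)-I(U;Y_{T^c}).\label{eq:alpha}
\end{equation}
Then $\sup_{\mu>0}C(\G\times\Pm)\ge\min_{e\in\mathcal E}\alpha(e)$.
\end{theorem}

The Smith--Yard bound \cite{SY} gives half of such a difference for a single channel, with vanishing error. The factor of two gained here comes from superdense coding. The proof is in Section \ref{sec:side}. Our main result is that Theorem \ref{thm:side} is false without the side nodes.

\begin{theorem}\label{thm:main}
The graph $\Gs$ of Section \ref{sec:star} satisfies
\[
C(\Gs)<1\le\sup_{\mu>0}C(\Gs\times\Pm).
\]
Moreover, $C(\Gs\times\Pm)>C(\Gs)+C(\Pm)$ for every $\mu>0$.
\end{theorem}

The proof is in Section \ref{sec:main}. By homogeneity, the strict inequality also holds when $\Gs$ is scaled to have smallest node size one and $\mu=1$. This settles Open Problem 4 of \cite{SJ} in its most restrictive form. The first two parts of the next corollary settle Open Problem 1.

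\begin{corollary}\label{cor:gap}
For every $\mu>0$ the following hold.
\begin{enumerate}
\item $\Ccss(\Gs\times\Pm)<C(\Gs\times\Pm)$. Stabilizer codes cannot approach the capacity of this graph.
\item $\Ccl(\G)\ne C(\G)$ for at least one $\G\in\{\Gs,\Gs\times\Pm\}$.
\item Strong subadditivity and weak monotonicity, with the entropic size and recovery constraints, permit rate $1>C(\Gs)$ on $\Gs$. In particular, the intersection and wheel bounds of \cite[Theorem 1]{SJ} are not tight for $\Gs$.
\end{enumerate}
\end{corollary}

The proof is in Section \ref{sec:gap}.

\subsection{Particular Storage Graphs}
\subsubsection{Wheel Graph $\mathcal W_N$}
The wheel has decoding sets $\{1,i\}$, $i\in[2:N]$, and $[2:N]$. Order its rim so that $\lambda_2\le\dots\le\lambda_N$.

\begin{theorem}\label{thm:wheel}
For all $N\ge4$ and all node sizes,
\begin{equation}
C(\mathcal W_N)=\Ccss(\mathcal W_N)=\min\left(\lambda_2,\ \min_{k\in[N-2]}\frac{\lambda_1+\dots+\lambda_k}{2k-1}\right).\label{eq:wheel}
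\end{equation}
\end{theorem}

The upper bound is \cite[Theorem 4]{SJ}. Its tightness for $N\ge6$ is the first half of Open Problem 2 there, and is proved in Section \ref{sec:wheel}.

\subsubsection{Intersection Graph $\sqcap_{\Delta,m}$}
This graph has one node for each $m$-subset of $[\Delta]$, called its label. Its $j$th decoding set consists of the nodes whose label contains $j$. For uniform sizes, CSS codes are optimal \cite[Theorem 6]{SJ}. The non-uniform case turns out to contain essentially the general problem.

\begin{corollary}\label{cor:int}
Let $\G$ have pairwise intersecting decoding sets, with no node common to all of them. There are $\Delta,m$ and a sequence of node sizes for $\sqcap_{\Delta,m}$ along which $C\to C(\G)$ and $\Ccss\to\Ccss(\G)$. Hence some non-uniform intersection graph has $\Ccss<C$.
\end{corollary}

The proof is in Section \ref{sec:int}.

\section{Examples}
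\subsection{Wheel Graph $\mathcal W_6$}
For sizes $(10,5,6,7,7,7)$, formula \eqref{eq:wheel} gives $\min(5,10,15/3,21/5,28/7)=4$. Four codes, each storing one symbol, fill the nodes exactly. They use the sizes
\[
(1,2,2,2,2,2),\quad(2,1,2,2,2,2),\quad(3,1,1,2,2,2),\quad(4,1,1,1,1,1).
\]
The first and last are from \cite{SJ}. For the third, split the secret as $a=r_2+\dots+r_6$ uniformly at random, take an independent uniform $b$, and store
\[
Y_1=(b,\,a+r_2,\,a+r_3),\qquad Y_2=r_2,\qquad Y_3=r_3,\qquad Y_i=(r_i,\,a+b),\quad i=4,5,6 .
\]
Each symbol saved on the rim costs one at the hub. The second code is obtained in the same way.

\subsection{The Graph $\Gs$}\label{sec:star}
\paragraph{A distribution and its dual.} We use an eight-point variant of the examples in \cite{Kaced,Csirmaz}. Let $\xi,\eta,\zeta$ be independent uniform bits. Define five variables with values in $\{0,1,2\}\subset\mathbb Z_4$ by
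\[
V_\sA=\xi,\quad V_\sB=\eta\oplus\zeta,\quad V_\sE=\zeta,\quad
V_\sC=\begin{cases}\zeta,&(\xi,\eta)=(0,1),\\2,&\text{otherwise,}\end{cases}\quad
V_\sD=\begin{cases}\zeta,&(\xi,\eta)=(1,0),\\2,&\text{otherwise.}\end{cases}
\]
For a set $J$ of letters from $\{\sA,\sB,\sC,\sD,\sE\}$, put
\[
h(J)=2|J|-H(V_J\mid V_{J^c})=2|J|-3+H(V_{J^c}).
\]
With $\beta=\frac34\log3$, the values we need are
\begin{equation}
\begin{array}{c|cccccc}
J&\text{one letter}&\sA\sB,\sA\sC,\sA\sD,\sA\sE,\sB\sC,\sB\sD,\sB\sE&\sC\sD&\sA\sB\sE&\sA\sB\sC,\sA\sB\sD&\text{all}\\\hline
h(J)&2&7/2&4&5&6-\beta&7
\end{array}\label{eq:table}
\end{equation}
Indeed, any four of the variables determine $(\xi,\eta,\zeta)$, and so do $V_\sA,V_\sB,V_\sE$. Omitting one of the seven listed pairs leaves one uniform bit unknown with probability $1/2$, and nothing unknown otherwise. The pair $(V_\sC,V_\sD)$ leaves two bits unknown if $\xi=\eta$, and none otherwise. Each of $(V_\sD,V_\sE)$ and $(V_\sC,V_\sE)$ leaves three equally likely points with probability $3/4$, and one point otherwise. Note that $\beta<5/4$, because $3^3<2^5$.

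\paragraph{The nodes.} There are twenty nodes of size $2$,
\[
X=\{\sA_j,\sB_j,\sC_j,\sD_j,\sE_j:\ j\in[4]\}.
\]
For $S\subseteq X$, let $\bar S=X\setminus S$, and let $h(S)$ be the value of $h$ on the set of letters occurring in $S$.

For each letter $x$, take an independent uniform $U_x\in\mathbb Z_4$. Choose $Y_{x_1},\dots,Y_{x_4}\in\mathbb Z_4$ uniformly subject to having sum $U_x+V_x$. If $J$ is the set of letters all four of whose nodes lie in $S$, then $\bar S$ has letter set $J^c$, and
\begin{equation}
I\big((U_x)_x;Y_S\big)=2|J|-H(V_J)=7-h(\bar S).\label{eq:info}
\end{equation}
In particular, $h$ is monotone with values in $[0,7]$. Put
\[
t_S=\tfrac12\big(9-h(S)+h(\bar S)\big)\in[1,8],\qquad\text{so that}\quad t_S+t_{\bar S}=9 .
\]
Cut the real interval $[0,8]$ at every point congruent modulo $1$ to some $t_S$. These points include the integers, since $t_X=1$. Each of the finitely many pieces is a further node, whose size is its length. Let $F$ be the set of these nodes. We identify an interval between cut points with the set of its pieces.

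\paragraph{The decoding sets.} For $f\in F$, let $Y_f$ be an independent bit of entropy $\lambda_f$. Put $U=((U_x)_x,Y_F)$. By \eqref{eq:info}, the function \eqref{eq:alpha} is
\begin{equation}
\alpha(S\cup G)=h(S)-h(\bar S)+2\Lambda(G)-8,\qquad S\subseteq X,\ G\subseteq F.\label{eq:star}
\end{equation}
The graph $\Gs$ has node set $X\cup F$. Its decoding sets are the minimal sets with $\alpha\ge1$. Equivalently, $S\cup G$ contains a decoding set exactly when $\Lambda(G)\ge t_S$. A node lying in no decoding set, if there is one, may be deleted without changing any capacity.

\section{Proofs}
\subsection{Proof of Theorem \ref{thm:side}}\label{sec:side}
Let $\alpha_0=\min_e\alpha(e)$, which we may assume positive. The function $\alpha$ is monotone and $\alpha(T^c)=-\alpha(T)$. Hence any two decoding sets intersect.

A classical string can therefore be stored by splitting it additively among the nodes of each decoding set, independently for each set, as in \cite{SJ}. Every $e$ recovers the string, and the shares in $e^c$ are uniform and independent of it. The cost is at most $|\mathcal E|$ symbols per node for each stored symbol. We call this the \emph{additive scheme}.

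\subsubsection{It suffices to store a key}
Allow a public quantum system $P$ of any finite size, and call $Q_TP$ the \emph{view} of $T$. Suppose we can prepare a uniform classical key of $2k$ bits, jointly with a state of $Q_1\cdots Q_NP$, such that for every $e\in\mathcal E$ the view of $e$ determines the key with certainty and the view of $e^c$ is independent of it.

Encrypt a $k$-qubit message by the Pauli operator specified by the key. Put the ciphertext and $P$ in $P_1$. Purify the whole encoder and put the purifying system in $P_2$. From $Q_eP_1$ one reads the key and decrypts. The system $Q_{e^c}P_1$ is in a product state with $R$, so its complement $Q_eP_2$ also recovers the message exactly. This is a code for $\G\times\Pm$ when $\mu$ is large. It remains to store a key at rate arbitrarily close to $2\alpha_0$.

\subsubsection{Exact hashing with a short hint}
\begin{lemma}\label{lem:hash}
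Suppose that, given any value of $Y\in\mathcal Y$, the variable $U$ is uniform on a set of size $M$. Put $k=\lceil\log M\rceil$. One can generate from $(U,Y)$ a hint $r$ of $O(\log\log(4M|\mathcal Y|))$ bits, and define a function $\ell=\ell(U,r)\in\mathbb F_2^k$, such that
\begin{enumerate}
\item[(a)] $\ell$ is uniform and independent of $Y$;
\item[(b)] $(Y,\ell,r)$ determines $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose independent uniformly random functions $f_1,\dots,f_D$ from the alphabet of $U$ to $[0:M-1]$. Fix $y$, and join each of the $M$ values $u$ compatible with $y$ to $f_1(u),\dots,f_D(u)$. By Hall's theorem, if there is no perfect matching, there are sets of sizes $a$ and $b=M+1-a$ on the two sides with no edge between them. This has probability at most
\[
\sum_{a=1}^M\binom Ma\binom Mb e^{-abD/M}\le\sum_{a=1}^M\big(M^2e^{-D/2}\big)^{\min(a,b)}<\frac1{|\mathcal Y|}
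\]
once $D>2\ln(M^3|\mathcal Y|)$. So we can fix functions that admit a perfect matching for every $y$, and fix these matchings.

Let $x=f_j(U)$ be the partner of $U$ in the matching for $Y$. Then $x$ is uniform and independent of $Y$, and $(x,Y)$ determines $U$. Draw an independent uniform $z\in[0:2^k-1]$ and set $\ell=\lfloor(2^kx+z)/M\rfloor$, written with $k$ bits. This gives (a). Each $x$ is compatible with at most three values of $\ell$, and each $\ell$ with at most two values of $x$. Let $r$ consist of $j$ and three bits that resolve these two ambiguities. Then $\ell$ is a function of $(U,r)$, and (b) holds.
\end{proof}

Take joint types of length $n\to\infty$ converging to the law of $(U,Y_1,\dots,Y_N)$, and let $(\mathbf U,\mathbf Y)$ be uniform on the type class. Then $\mathbf Y_i$ has at most $2^{n\lambda_i+o(n)}$ values. Given $\mathbf Y_T$, the sequence $\mathbf U$ is uniform on a conditional type class, whose size does not depend on the value of $\mathbf Y_T$. Apply Lemma \ref{lem:hash} to $(\mathbf U,\mathbf Y_T)$ for every $T\subseteq[N]$, and let $r$ be the concatenation of the hints. It has $o(n)$ bits, and the hash $\ell_T(\mathbf U,r)$ has length
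\[
k_T=nH(U\mid Y_T)+o(n).
\]
Write $p(u,y,r)$ for the joint law of $(\mathbf U,\mathbf Y,r)$.

\subsubsection{One block}
Assign distinct generalized Bell states $\ket{\Phi^{y_i}}$ to the values of $\mathbf Y_i$. Each half of such a state needs $n\lambda_i/2+o(n)$ qubits. A block has two independent parts, and in each part node $i$ holds one half of a Bell state.

In the first part, sample $(\mathbf U,\mathbf Y,r)$ and prepare $\ket{\Phi^{\mathbf Y_i}}$ between node $i$ and $P$. The view of $T$ is equivalent to $\mathbf Y_T$, because the unpaired halves in $P$ are maximally mixed.

In the second part, draw independent uniform strings $v_T\in\mathbb F_2^{k_T}$, $T\subseteq[N]$, and a uniform string $w$ as long as $r$. Prepare
\begin{equation}
\sum_{u,y,r}\sqrt{p(u,y,r)}\,(-1)^{w\cdot r+\sum_Tv_T\cdot\ell_T(u,r)}\ket{u,y,r}_P\otimes\bigotimes_i\ket{\Phi^{y_i}}.\label{eq:dual}
\end{equation}
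Give one half of the $i$th Bell state to node $i$, and discard the other. For $i\in T$, a Pauli operator on node $i$ controlled by $y_i$ removes the dependence of that Bell state on $y_i$. For $i\notin T$, the loss of both halves dephases $y_i$. Thus the view of $T$ is equivalent to the superposition \eqref{eq:dual} on $P$ alone, without the Bell states, after $y_{T^c}$ has been measured. It has two properties.
\begin{itemize}
\item Given $w$ and $(v_{T'})_{T'\ne T^c}$, it determines $v_{T^c}$. Indeed, by Lemma \ref{lem:hash}(a), for each value of $y_{T^c}$ the vectors for distinct $v_{T^c}$ are orthogonal.
\item It is independent of $(v_{T'})_{T'\ne T^c}$. Indeed, after averaging over $w$ and $v_{T^c}$, a matrix entry survives only if its two indices agree in $(y_{T^c},\ell_{T^c},r)$. By Lemma \ref{lem:hash}(b) they then agree in $u$, so all phases cancel.
\end{itemize}

Define the \emph{seed} of the block as $s=(\mathbf U,r,(v_T)_T,w)$, with $(\mathbf U,r)$ from the first part. It has $O(n)$ bits. The \emph{hint} of the block is $(r,w)$, which has $o(n)$ bits. Put
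\[
L_T(s)=\big(\ell_T(\mathbf U,r),\ (v_{T'})_{T'\ne T^c}\big).
\]
Combining the two parts gives, for every $T$:
\begin{enumerate}
\item[(B1)] $L_T(s)$ is uniform and independent of the view of $T$.
\item[(B2)] The view of $T$, the hint and $L_T(s)$ determine $s$ with certainty.
\end{enumerate}
The length of $L_T$ is $b_T=\sum_{T'}k_{T'}+k_T-k_{T^c}=\sum_{T'}k_{T'}-n\alpha(T)+o(n)$. So, with $b=\max_eb_e$ and $b'=\min_eb_{e^c}$,
\[
b'-b=2n\alpha_0+o(n).
\]

\subsubsection{Chaining the blocks}
Let $\mathcal T$ consist of the decoding sets and their complements, which are all distinct. For $e\in\mathcal E$, let $g_e$ be $L_e$ extended by trailing zeros to $b'$ bits, and let $g_{e^c}$ be $L_{e^c}$ truncated to $b'$ bits. Prepare independent blocks with seeds $s_x$, indexed by $x\in[0:m]^{\mathcal T}$. Writing $1_T$ for the unit vector in direction $T$, define
\[
z_x=\sum_{T\in\mathcal T}g_T(s_{x+1_T})\in\mathbb F_2^{b'},\qquad x\in[0:m-1]^{\mathcal T}.
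\]
Put the first $b$ bits of each $z_x$ in $P$. The other bits form the key. Use the additive scheme to store all hints, and also the seeds of the boundary blocks, meaning those with a coordinate in $\{0,m\}$.

\emph{Recovery.} The decoder for $e$ proceeds by increasing $e$-coordinate. It knows the boundary seeds. Suppose it knows all seeds with $e$-coordinate $j$, and let $x_e=j$. It knows every term of $z_x$ except $g_e(s_{x+1_e})$, so the public bits of $z_x$ reveal $L_e(s_{x+1_e})$. By (B2) it recovers $s_{x+1_e}$. This covers all non-boundary blocks in the next layer. In the end the decoder has every seed, and hence the key.

\emph{Secrecy.} Fix $T=e^c$. Its additive shares are independent of all blocks and can be ignored. Consider the $z_x$ with $x_T=j$. Each contains its own term $g_T(s_{x+1_T})$ from layer $j+1$. Blocks of that layer occur nowhere else in the $z_x$ with $x_T\le j$. By (B1) and independence of the blocks, the $z_x$ with $x_T=j$ are therefore jointly uniform, and independent of the collection formed by all block views of $T$ and the $z_x$ with $x_T<j$. By induction on $j$, all the $z_x$ are jointly uniform and independent of the block views. So the key is uniform and independent of the whole view of $T$.

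\emph{Rate.} Per block, node $i$ uses $n\lambda_i+o(n)+O(n/m)$ qubits, and the key has $(\frac m{m+1})^{|\mathcal T|}(b'-b)$ bits. Letting $n\to\infty$ and then $m\to\infty$ gives key rate $2\alpha_0$.\hfill$\square$

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:main}
Theorem \ref{thm:side}, applied to the variables of Section \ref{sec:star}, gives $\sup_\mu C(\Gs\times\Pm)\ge1$. The two lemmas below give $C(\Gs)<1$. Hence $C(\Gs\times\mathcal P_{\mu_0})>C(\Gs)$ for some $\mu_0$, and so for all larger values. For $0<\theta<1$, space sharing gives
\[
C(\Gs\times\mathcal P_{\theta\mu_0})\ge\theta\,C(\Gs\times\mathcal P_{\mu_0})+(1-\theta)\,C(\Gs)>C(\Gs).
\]
It remains to state and prove the lemmas. Call $S\subseteq X$ \emph{thin} if it omits at least one node of each letter.

\begin{lemma}\label{lem:conc}
If $C(\Gs)\ge1$, there is a sequence of states $\rho$ on the nodes of $X$, indexed by $\kappa\to\infty$, with the following properties.
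\begin{enumerate}
\item[(i)] Each node $i$ has dimension at most $2^{2\kappa}$, and $\|\rho_i\|\le2^{-2\kappa+o(\kappa)}$.
\item[(ii)] For each thin $S$ and each fixed $\delta>0$, the spectral projector $\Pi_S$ of $\rho_S$ for the interval $[2^{-\kappa(h(S)+\delta)},2^{-\kappa(h(S)-\delta)}]$ satisfies $\Tr\rho_S\Pi_S\ge1-2^{-\Omega(\kappa)}$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:no}
No sequence of states has properties (i) and (ii).
\end{lemma}

\subsubsection{Smooth entropies}
We use the smooth entropies $H_{\min}^\epsilon$ and $H_{\max}^\epsilon$, defined with the purified distance \cite{Tom}. They are invariant under local isometries, do not increase when the conditioning system is enlarged, and satisfy $H^\epsilon_{\min}(K|L)=-H^\epsilon_{\max}(K|M)$ when $KLM$ is pure. The chain rules of \cite{VDTR} give an absolute constant $c$ such that, for all sufficiently small $\epsilon$,
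\begin{align*}
H_{\min}^{c\epsilon}(KL|M)&\ge H^\epsilon_{\min}(K|LM)+H^\epsilon_{\min}(L|M)-c\log(1/\epsilon),\\
H_{\min}^{\epsilon}(KL|M)&\le H^{c\epsilon}_{\min}(K|LM)+H^\epsilon_{\max}(L|M)+c\log(1/\epsilon),\\
H_{\min}^{\epsilon}(KL|M)&\le H^{\epsilon}_{\max}(K|LM)+H^{c\epsilon}_{\min}(L|M)+c\log(1/\epsilon).
\end{align*}
Consider a sequence of states of dimension $2^{O(\kappa)}$. Pass to a subsequence on which all von Neumann entropies divided by $\kappa$ converge. In the rest of Section \ref{sec:main}, $H$ and $I$ denote these normalized limits. Also put
\[
\Hl=\lim_{\gamma\downarrow0}\liminf_{\kappa}\frac1\kappa H_{\min}^{2^{-\gamma\kappa}},\qquad
\Hu=\lim_{\gamma\downarrow0}\limsup_{\kappa}\frac1\kappa H_{\max}^{2^{-\gamma\kappa}}.
\]
By continuity of conditional entropy, $\Hl(K|L)\le H(K|L)\le\Hu(K|L)$. All three have absolute value at most $\limsup\kappa^{-1}\log|K|$. Duality and monotonicity in the conditioning carry over. The chain rules become
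\begin{equation}
\Hl(K|LM)+\Hl(L|M)\ \le\ \Hl(KL|M)\ \le\
\begin{cases}\Hl(K|LM)+\Hu(L|M),\\ \Hu(K|LM)+\Hl(L|M).\end{cases}\label{eq:chain}
\end{equation}
By duality, they also hold with $\Hl$ and $\Hu$ exchanged and the inequalities reversed. Call an entropy \emph{sharp} if $\Hl=\Hu$. If either $H(K|LM)$ or $H(L|M)$ is sharp, the chain rule holds with equality for each of $\Hl,H,\Hu$.

\subsubsection{Proof of Lemma \ref{lem:conc}}
\emph{Step 1: flattening the nodes.} Taking tensor powers and restricting the message if necessary, we obtain codes with $\kappa\to\infty$ and $\log|R|=\kappa-o(\kappa)$. Encode half of a maximally entangled state, and choose one pure component $\varphi$ of the result. Each decoder maps $\varphi$ to the maximally entangled state, since it maps the mixture to that pure state. Therefore
\[
\varphi_{RT}=\frac{\mathbb I_R}{|R|}\otimes\varphi_T\qquad\text{whenever }\alpha(T)\le-1 .
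\]
For each node $i$, split the spectrum of $\varphi_i$ into the intervals $(2^{-k-1},2^{-k}]$ with $0\le k\le3\kappa$. The remaining eigenvalues have total weight at most $2^{-\kappa}$, as $\lambda_i\le2$. So some choice of one interval per node has joint probability $p\ge\kappa^{-O(1)}$. Project onto it and normalize, obtaining a pure state $\psi$. If $k_i$ is the chosen index, then $\psi_i$ has rank at most $2^{k_i+1}$ and norm at most $2^{-k_i}/p$. Also $\psi_{RT}\le(p|R|)^{-1}\mathbb I_R\otimes\sigma_T$ for a subnormalized state $\sigma_T$, whenever $\alpha(T)\le-1$. With all entropies now referring to $\psi$, we have
\begin{equation}
\|\psi_i\|\le2^{-\kappa H(i)+o(\kappa)},\qquad \Hl(R|T)=1\ \text{ if }\alpha(T)\le-1,\qquad \Hu(R|T)=-1\ \text{ if }\alpha(T)\ge1.\label{eq:flat}
\end{equation}
The last statement follows from the second by duality.

\emph{Step 2: the nodes of $F$.} Let $S\subseteq X$, and let $G$ be an interval of length $t_S$ between cut points. We claim that
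\begin{equation}
\Hl(G'|S)=\Hu(G'|S)=\Lambda(G')\qquad\text{for all }G'\subseteq G.\label{eq:pool}
\end{equation}
Put $T=S\cup G$, so $\alpha(T)=1$. Since $t_S\ge1$ and the cut points have period one, each $f\in G$ lies in an interval $J\subseteq G$ of length one between cut points. Then $T'=T\setminus J$ has $\alpha(T')=-1$. By \eqref{eq:chain} and \eqref{eq:flat},
\[
0\le\Hl(J|RT')+\Hl(R|T')\le\Hl(RJ|T')\le\Hu(R|T)+\Hl(J|T')=\Hl(J|T')-1 .
\]
Hence $\Hl(f|T\setminus f)\ge\Hl(J|T')-\Hu(J\setminus f|T')\ge\lambda_f$. This remains true when the conditioning is reduced. The chain rule gives $\Hl(G'|S)\ge\Lambda(G')$, and the dimension bound gives \eqref{eq:pool}.

Apply \eqref{eq:pool} to $S$ with $G=[0,t_S]$. Apply it also to $\bar S$ with the interval $[t_S-1,8]$, which has length $t_{\bar S}$ and contains $G'=F\setminus G$. Using \eqref{eq:flat} once more, we see that $H(G|S)=t_S$ and $H(RG'|\bar S)=9-t_S$ are sharp. The systems $SG$ and $R\bar SG'$ are complementary in a pure state, so they have the same nonzero spectrum. For each $H_*\in\{\Hl,H,\Hu\}$ it follows that
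\begin{equation}
H_*(S)-H_*(\bar S)=9-2t_S=h(S)-h(\bar S).\label{eq:diff}
\end{equation}

\emph{Step 3: the nodes of $X$.} Taking $S=X$ in \eqref{eq:diff} shows that $H(RF)=H(X)=7$ is sharp. If $S$ is thin, then $h(\bar S)=7$. Since $\bar S$ is complementary to $SRF$, equation \eqref{eq:diff} becomes
\begin{equation}
H_*(S)=h(S)+H_*(S|RF).\label{eq:thin}
\end{equation}
For a single node this gives $\Hu(i|RF)=\Hu(i)-2\le0$. Thus $\Hu(S|RF)\le0$, and $\Hu(S)\le h(S)$ for every thin $S$.

Let $i,i'$ be distinct nodes with the same letter. By \eqref{eq:thin} and strong subadditivity, $H(i|i')=H(i|i'RF)\le H(i|RF)$. Weak monotonicity says that $H(i|i')+H(i|RF)\ge0$. Hence $H(i|RF)=0$ and $H(i)=2$. Now \eqref{eq:flat} gives (i) for $\rho=\psi_X$. In particular $\Hl(i')=2$, so
\[
\Hu(i|i')\le\Hu(ii')-\Hl(i')\le0 .
\]
If $S$ is thin, each $i\in S$ has such a partner $i'\in\bar S$. Therefore
\[
\Hl(S|RF)=-\Hu(S|\bar S)\ge-\sum_{i\in S}\Hu(i|i')\ge0 .
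\]
By \eqref{eq:thin}, $\Hl(S)=\Hu(S)=h(S)$.

\emph{Step 4: the spectra.} Fix $\delta>0$ and write $h=h(S)$. Call two operators \emph{close} if their trace distance is $2^{-\Omega(\kappa)}$. Since $\Hl(S)=h$, the state $\rho_S$ is close to an operator of norm at most $2^{-\kappa(h-\delta/2)}$. At most $2^{\kappa(h-\delta)}$ eigenvalues of $\rho_S$ exceed $2^{-\kappa(h-\delta)}$, so these have total weight $2^{-\Omega(\kappa)}$.

Since $\Hu(S)=h$, the state $\rho_S$ is close to some $\sigma\ge0$ with $(\Tr\sqrt\sigma)^2\le2^{\kappa(h+\delta/4)}$. The eigenvalues of $\sigma$ below $2^{-\kappa(h+\delta/2)}$ have total weight at most $2^{-\kappa\delta/8}$. So $\rho_S$ is close to an operator of rank at most $2^{\kappa(h+\delta/2)}$, and that many of its largest eigenvalues carry all but $2^{-\Omega(\kappa)}$ of its weight. Those among them below $2^{-\kappa(h+\delta)}$ weigh at most $2^{-\kappa\delta/2}$. This proves (ii).\hfill$\square$

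\subsubsection{Proof of Lemma \ref{lem:no}}
The classical argument draws a fresh copy of $\sE$ given $\sA,\sB$, and shows that it is too strongly correlated with both $\sC$ and $\sD$. We build a substitute for this copy by contracting four marginals of $\rho$. The construction amounts to postselecting on an event of probability $2^{-o(\kappa)}$, which property (ii) allows.

Write $\sA=\sA_1$ and $\sB=\sB_1$. The notation $M\dle N$ means $M\le2^{o(\kappa)}N$, for numbers or in the positive semidefinite order. We use three facts.
\begin{enumerate}
\item[(F1)] If $S$ is thin and a state satisfies $\omega_S\dle\rho_S$ or $\omega_S\dle\overline\rho_S$, then $H(S)_\omega=h(S)$.

In the first case, $\omega_S$ is close to $\Pi_S\omega_S\Pi_S$ by (ii). The latter has rank at most $2^{\kappa(h(S)+\delta)}$ and norm $\dle2^{-\kappa(h(S)-\delta)}$. Use continuity of entropy and let $\delta\to0$. The second case follows by conjugation.

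\item[(F2)] If $K,L$ are disjoint and $KL$ is thin, then $\rho_{KL}$ is close to a positive operator bounded by $2^{\kappa(h(K)+h(L)-h(KL)+3\delta)}\rho_K\otimes\rho_L$.

Take $(\Pi_K\otimes\Pi_L)\Pi_{KL}\rho_{KL}\Pi_{KL}(\Pi_K\otimes\Pi_L)$ and use the gentle measurement lemma.

\item[(F3)] If a state $\omega_{KL}$ is close to a positive operator bounded by $\sigma_K\otimes\sigma_L$, where $\sigma_K,\sigma_L\ge0$ and $\Tr(\sigma_K\otimes\sigma_L)\dle2^{\kappa t}$, then $I(K;L)_\omega\le t$.

This follows from continuity and operator monotonicity of the logarithm, because mutual information is the least relative entropy to a product state.
\end{enumerate}

\emph{Step 1: the new state.} For operators $M,N$ that share some system labels, the link product \cite{CDP} is
\[
M*N=\bra\Gamma M\otimes N\ket\Gamma,
\]
where $\ket\Gamma=\sum_k\ket k\ket k$ joins the two copies of the shared systems. It is bilinear and maps positive operators to positive operators, so it is monotone in each positive factor. Contractions may be done in any order. Contracting with an identity is a partial trace. If $M,N$ are Hermitian and act on the same systems, then $M*\overline N=\Tr MN$.

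Let $\tau$ be $\rho_{\sB\sE_4}$ with each eigenvalue capped at $2^{-7\kappa/2}$. Put
\[
M_0=\rho_{\sA\sB\sC_1\sC_2\sD_1\sD_2},\qquad N_0=\rho_{\sA\sE_1\sE_2\sE_3},\qquad\Theta=\rho_{\sE_3\sE_4}*\overline\tau .
\]
The operator $\Theta$ acts on $\sB\sE_3$. By (i),
\begin{equation}
\Theta\le2^{-7\kappa/2}\,\mathbb I_\sB\otimes\rho_{\sE_3}\dle2^{-11\kappa/2}\,\mathbb I,\qquad\Tr\Theta=\Tr\rho_{\sE_4}\tau_{\sE_4}\dle2^{-2\kappa}.\label{eq:theta}
\end{equation}
The operator $M_0*\overline N_0*\Theta$ acts on $\sC_1\sC_2\sD_1\sD_2\sE_1\sE_2$ and has trace
\[
Z=\Tr\big[(\rho_{\sA\sB}\otimes\rho_{\sE_3\sE_4})(\rho_{\sA\sE_3}\otimes\tau)\big].
\]
The Golden--Thompson inequality and the Gibbs variational principle give
\[
\log\Tr MN\ge\Tr\sigma(\log M+\log N-\log\sigma)
\]
for $M,N\ge0$ and any state $\sigma$ supported in both of their supports. Take $\sigma=\rho_{\sA\sB\sE_3\sE_4}$. By (ii), the cap changes $\Tr\rho_{\sB\sE_4}\log\rho_{\sB\sE_4}$ by only $o(\kappa)$ when $\tau$ is put inside the logarithm. By (F1) and \eqref{eq:table},
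\begin{equation}
\log Z\ge\kappa\big(5-\tfrac72-2-\tfrac72-\tfrac72\big)-o(\kappa)=-\tfrac{15}2\kappa-o(\kappa).\label{eq:Z}
\end{equation}
Define $\mathcal B(M,N)=Z^{-1}\,M*\overline N*\Theta$ and the state $\omega=\mathcal B(M_0,N_0)$. For $M,N\ge0$, equations \eqref{eq:theta} and \eqref{eq:Z} give
\begin{equation}
\mathcal B(M,N)\dle2^{2\kappa}\,(\Tr_\sB M)*(\Tr_{\sE_3}\overline N),\qquad\Tr\mathcal B(M,N)\dle2^{2\kappa}\Tr M_\sA N_\sA .\label{eq:B}
\end{equation}
As $\rho_\sA\dle2^{-2\kappa}\mathbb I$, it follows that
\[
\omega_{\sC_1\sC_2\sD_1\sD_2}\dle\rho_{\sC_1\sC_2\sD_1\sD_2},\qquad\omega_{\sE_1\sE_2}\dle\overline\rho_{\sE_1\sE_2}.
\]
From now on, entropies refer to $\omega$. By (F1), each single node has entropy $2$, and
\begin{equation}
H(\sC_1|\sC_2)=H(\sD_1|\sD_2)=H(\sE_1|\sE_2)=I(\sC_1;\sD_1)=0.\label{eq:marg}
\end{equation}

\emph{Step 2: stability.} Let $M,N\ge0$. Split $N-N_0$ and $M-M_0$ into positive and negative parts and apply \eqref{eq:B}. This yields
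\begin{equation}
\|\mathcal B(M,N)-\omega\|_1\dle\|N-N_0\|_1+2^{2\kappa}\|N_\sA\|\,\|M-M_0\|_1.\label{eq:stab}
\end{equation}
The same holds if $\sD_1\sD_2$, or $\sC_1\sC_2$, is first traced out of both $M_0$ and $\omega$.

\emph{Step 3: an upper bound.} The operator $N=\Pi_{\sA\sE_1}N_0\Pi_{\sA\sE_1}$ is close to $N_0$, so $\mathcal B(M_0,N)$ is close to $\omega$. Also $N_{\sA\sE_1}\le2^{-\kappa(7/2-\delta)}\mathbb I$. By \eqref{eq:B},
\[
\mathcal B(M_0,N)_{\sC_1\sD_1\sE_1}\dle2^{-\kappa(3/2-\delta)}\rho_{\sC_1\sD_1}\otimes\mathbb I_{\sE_1}.
\]
The right side has trace at most $2^{\kappa(1/2+\delta)}$. Applying (F3) and letting $\delta\to0$ gives
\begin{equation}
I(\sC_1\sD_1;\sE_1)\le\tfrac12.\label{eq:up}
\end{equation}

\emph{Step 4: a lower bound.} Trace out $\sD_1\sD_2$. By (F2) and \eqref{eq:table}, there are positive operators $M$ close to $M_0$ and $N'$ close to $N_0$ with
\[
M\le2^{\kappa(1+\beta+3\delta)}\rho_{\sA\sC_1}\otimes\rho_{\sB\sC_2},\qquad
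N'\le2^{\kappa(2+3\delta)}\rho_{\sA\sE_1}\otimes\rho_{\sE_2\sE_3}.
\]
Let $\Pi$ project onto the eigenspaces of $N'_\sA$ with eigenvalue at most $2\|\rho_\sA\|$. Then
\[
\Tr(\mathbb I-\Pi)N'_\sA\le2\Tr(\mathbb I-\Pi)(N'_\sA-\rho_\sA)\le2\|N'-N_0\|_1 .
\]
So $N=\Pi N'\Pi$ is close to $N_0$, and $\|N_\sA\|\dle2^{-2\kappa}$. By \eqref{eq:stab}, $\mathcal B(M,N)$ is close to $\omega_{\sC_1\sC_2\sE_1\sE_2}$. Since $\Pi$ acts only on $\sA$, the product bound on $N'$ survives, and
\[
\mathcal B(M,N)\le\frac{2^{\kappa(3+\beta+6\delta)}}Z\,
\Big(\rho_{\sA\sC_1}*\overline{\Pi\rho_{\sA\sE_1}\Pi}\Big)\otimes\Big(\rho_{\sB\sC_2}*\Theta*\overline\rho_{\sE_2\sE_3}\Big).
\]
The first factor acts on $\sC_1\sE_1$ and has trace at most $\|\rho_\sA\|\dle2^{-2\kappa}$. The second acts on $\sC_2\sE_2$ and has trace at most $\|\rho_\sB\|\,\|\rho_{\sE_3}\|\Tr\Theta\dle2^{-6\kappa}$. By \eqref{eq:Z} and (F3), letting $\delta\to0$,
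\[
I(\sC_1\sE_1;\sC_2\sE_2)\le\tfrac{15}2+3+\beta-8=\tfrac52+\beta .
\]
On the other hand, strong subadditivity and \eqref{eq:marg} give
\[
I(\sC_1\sE_1;\sC_2\sE_2)\ge H(\sC_1\sE_1)-H(\sC_1|\sC_2)-H(\sE_1|\sE_2)=4-I(\sC_1;\sE_1).
\]
Thus $I(\sC_1;\sE_1)\ge\frac32-\beta$. Table \eqref{eq:table} is symmetric in $\sC$ and $\sD$, so the same state $\omega$ also satisfies $I(\sD_1;\sE_1)\ge\frac32-\beta$.

\emph{Step 5: the contradiction.} By strong subadditivity, \eqref{eq:marg} and \eqref{eq:up},
\[
3-2\beta\le I(\sC_1;\sE_1)+I(\sD_1;\sE_1)\le I(\sC_1\sD_1;\sE_1)+I(\sC_1;\sD_1)\le\tfrac12 .
\]
This contradicts $\beta<5/4$. Lemma \ref{lem:no} and Theorem \ref{thm:main} follow.\hfill$\square$

\subsection{Proof of Corollary \ref{cor:gap}}\label{sec:gap}
Consider a classical code for $\G\times\Pm$. The secret is determined by $(Y_e,Y_{P_1})$. It is independent of $(Y_{e^c},Y_{P_1})$, since $e\cup\{P_2\}$ is a decoding set. Conditioning on a value of $Y_{P_1}$ therefore gives a code for $\G$ with the same rate. Conditioning on the value zero preserves linearity. Hence
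\[
\Ccl(\G\times\Pm)=\Ccl(\G),\qquad\Ccss(\G\times\Pm)=\Ccss(\G).
\]
With Theorem \ref{thm:main}, the first identity gives part 2. With \eqref{eq:css} as well, the second gives the inequality in part 1.

Stabilizer codes cannot exceed $\Ccss$, by the following standard conversion. Represent the stabilizer by a subspace $L\subseteq L^\perp\subseteq\mathbb F_p^{2n}$. Draw $Y$ uniformly from $L^\perp$, give each node its coordinates, and let the secret be $Y+L$. If erasure of $e^c$ is correctable, each vector of $L^\perp$ supported on $e^c$ lies in $L$, so $Y_e$ determines the secret. Each logical Pauli operator has a representative supported on $e$, so $Y_{e^c}$ is independent of the secret. All sizes are doubled, and the rate is unchanged.

For part 3, give $R$ size one and define
\[
H_0(S\cup G)=\min\big(h(S)+\Lambda(G),\ h(\bar S)+9-\Lambda(G)\big),\qquad S\subseteq X,\ G\subseteq F\cup\{R\}.
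\]
The function $h$ is monotone and submodular on letters, and hence on $X$. Its extension to a new element $v$ by $h(S\cup\{v\})=h(\bar S)$ is therefore submodular. Add the cut function of the star that joins $v$ to each element of $F\cup\{R\}$, weighted by size, and minimize over whether $v$ is included. The result is $H_0$, so $H_0$ is submodular. It is invariant under complementation, so it also satisfies weak monotonicity. Finally, $H_0(R)=1$ and $H_0(i)\le\lambda_i$. By \eqref{eq:star}, $H_0(RT)-H_0(T)$ equals $1$ when $\alpha(T)\le-1$ and equals $-1$ when $\alpha(T)\ge1$. These are the entropic constraints of a pure code of rate one.\hfill$\square$

\subsection{Proof of Theorem \ref{thm:wheel}}\label{sec:wheel}
Let $c$ be the right side of \eqref{eq:wheel}. By \cite[Theorem 4]{SJ} and \eqref{eq:css}, it suffices to show $\Ccss(\mathcal W_N)\ge c$. Fix a field with more than $2N-3$ elements. We use linear codes $\mathcal C_0,\dots,\mathcal C_{N-3}$, each storing one symbol $a$, which interpolate between the component codes of \cite{SJ}.

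For $0\le j\le N-4$, choose $r_2,\dots,r_N$ uniformly with sum $a$, and an independent uniform $b$. The code $\mathcal C_j$ is
\[
Y_1=(b,\,a+r_2,\dots,a+r_{j+1}),\qquad
Y_i=\begin{cases}r_i,&2\le i\le j+1,\\(r_i,\,a+b),&i>j+1.\end{cases}
\]
Each pair $\{1,i\}$ recovers $a$, and so does the rim. The rim without node $i$ sees neither $r_i$ nor $b$, and learns nothing. The hub learns nothing, since $b,r_2,\dots,r_{j+1}$ are jointly uniform and independent of $a$.

For $\mathcal C_{N-3}$, use Shamir's scheme with $2N-3$ shares and threshold $N-1$. Give $N-2$ shares to the hub and one to each rim node. Each decoding set holds $N-1$ shares, and its complement holds $N-2$.

For $i\ge2$ put $x_i=\max(2c-\lambda_i,0)$. Since $c\le\lambda_2$, we have $c\ge x_2\ge\dots\ge x_N\ge0$. For $\theta\in[0,c)$, let
\[
j(\theta)=|\{i\in[2:N-2]:x_i>\theta\}|.
\]
Use $\mathcal C_j$ with weight equal to the length of $\{\theta:j(\theta)=j\}$. The total message size is $c$.

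If $x_i>\theta$, then rim node $i$ holds one symbol in $\mathcal C_{j(\theta)}$: either $i\le j(\theta)+1$, or $j(\theta)=N-3$. Otherwise it holds at most two. Its load is thus at most $2c-x_i\le\lambda_i$. The hub holds $j+1$ symbols in $\mathcal C_j$. With $k=j(0)+1\in[N-2]$, its load is
\[
c+\sum_{i=2}^{N-2}x_i=(2k-1)c-\sum_{i=2}^k\lambda_i\le\lambda_1,
\]
by the definition of $c$. Approximating the weights from below by rationals completes the proof.\hfill$\square$

\subsection{Proof of Corollary \ref{cor:int}}\label{sec:int}
Let $\G$ have decoding sets $e_1,\dots,e_L$. Put $\Delta=L^2$ and $m=L(L-1)$, and identify $[\Delta]$ with $[L]\times[L]$. Suppose node $i$ lies in $d\le L-1$ decoding sets. Label it by the $dL$ pairs $(l,j)$ with $i\in e_l$, together with $m-dL$ pairs for which $i\notin e_l$ and $j\ne1$. There are $(L-d)(L-1)\ge m-dL$ such pairs to choose from. Nodes with equal labels lie in the same decoding sets of $\G$, so they can be merged without changing $C$ or $\Ccss$. Give the unused labels positive sizes with total $\epsilon$.

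On the original nodes, decoding set $(l,1)$ equals $e_l$, and decoding set $(l,j)$ contains $e_l$. So every code for $\G$ is a code for this intersection graph. Conversely, given a code for the intersection graph, store the contents of the new nodes in the original nodes by the additive scheme, or by its CSS code in the quantum case. This gives a code for $\G$ after each size is increased by at most $L\epsilon$, and it preserves linearity. Letting $\epsilon\to0$ proves the convergence.

The graph $\Gs\times\Pm$ satisfies the hypotheses. Its decoding sets intersect pairwise. By \eqref{eq:star}, the complement of any single node of $\Gs$ has $\alpha\ge1$, so no node lies in all decoding sets. The last claim now follows from Corollary \ref{cor:gap}.\hfill$\square$

\section{Discussion and Open Problems}
Linear secure storage and the basic entropy inequalities determine the capacity of every wheel, but neither determines the capacity of every storage graph. A graph also cannot be summarized by its capacity alone, since two nodes that store nothing can help another system. We leave the following questions open.
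\begin{enumerate}
\item How large can the gain from $\Pm$ be? Our converse is a limiting argument. It shows that $C(\Gs)<1$ but gives no numerical value for the gap.
\item Does superadditivity persist when a vanishing recovery error is allowed? Lemma \ref{lem:conc} uses the perfect recovery required in \cite{SJ} to obtain exponential concentration.
\item Can a positive uniform capacity be exponentially small in $N$? This is Open Problem 3 of \cite{SJ}, and our results do not decide it. Nor do we give a formula for non-uniform intersection graphs. By Corollary \ref{cor:int}, such a formula would essentially solve the general problem.
\end{enumerate}

\end{document}
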